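\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\large \bf Can the unknown phase keep protons black?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Predictions of a gray center in pp-collisions rely on a guess for the phase of
the elastic amplitude. It is proved that no guess is needed inside the
diffraction cone if the amplitude is crossing-even and $d\sigma/dt$ changes
slowly with energy. Unitarity and analyticity then fix the phase from the
modulus, with an explicit error at finite energy. This gives two-sided bounds on
the central darkness and a sufficient condition for a hollow. If the cone stays
nearly exponential and follows the extrapolation used by Dremin, the hollow
exists at 95 TeV for every admissible phase. At 13 TeV the bounds leave it
undecided. If the cross section tends to a limiting shape, the central darkness
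tends to $Z(2-Z)$, where $Z$ is the alternating sum of the normalized areas under
$\sqrt{d\sigma/dt}$ between successive dips.
\end{abstract}

\section{Introduction}

Elastic scattering at the LHC shows that head-on collisions of protons are close
to full absorption. For a purely imaginary exponential amplitude, Dremin
\cite{dr} obtained the central darkness $\zeta(2-\zeta)$ with
$\zeta=\sigma_{tot}/4\pi B$ and concluded that the center turns gray as $\zeta$
grows past 1. Such a hollow was later found at 13 TeV in a Regge model
\cite{bjrs} and reported with a significance above $5\sigma$ from a L\'evy
expansion \cite{cps}. In these works the phase comes with the chosen
parameterization, and the choice matters. One and the same modulus gives a hollow
for two popular phases and none for a third \cite{bra}. A suitable real part can
keep the profile monotonic at all energies \cite{ps}. Coulomb interference admits
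very different phases \cite{tot8}, and the neglect of the real part is still
being argued \cite{tt}.

Analyticity in energy is the natural remedy. Derivative relations \cite{bks} and
scaling amplitudes \cite{mar73,pg} use it, but assume a regular behavior of the
complex amplitude itself. Dispersion relations between modulus and phase
\cite{ggk} need the complex zeros of the amplitude as an input. Uniqueness
theorems \cite{bm} need perfect data at all energies. Closest in spirit to our
argument are the asymptotic constraints on the phase that Cornille and Martin
derived from positivity \cite{cm}.

Here we show that unitarity controls the effect of the unknown zeros, with an
explicit bound at finite energy. To our knowledge this bound, Eq. (\ref{main}),
and its consequences for the inelastic profile are new.

\section{Profiles}

Let $q=\sqrt{|t|}$ and $d\sigma/dt=|f|^2$. Write $f=i|f|e^{-i\phi}$ and
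$A={\rm Im}f=|f|\cos\phi$. At $q=0$ one has $A=A_0=\sigma_{tot}/4\sqrt\pi>0$ and
$\tan\phi=\rho$. As usual, we omit spin, the Coulomb force and kinematical
corrections of relative order $|t|/s$. With the cone slope $B(s)$ we define
\begin{equation}
x=\frac{Bq^2}{2},\qquad u=\frac{b^2}{2B},\qquad m=\frac{|f|}{\sqrt\pi B}.
\end{equation}
The elastic amplitude at impact parameter $b$ and the inelastic profile are
\begin{equation}
\Gamma=\int_0^\infty m\,e^{-i\phi}J_0(2\sqrt{xu})\,dx,\qquad
G=1-|\Gamma-1|^2 .
\label{prof}
\end{equation}
The center is described by two complex numbers,
\begin{equation}
P=\int_0^\infty m\,e^{-i\phi}dx-1,\qquad Q=\int_0^\infty x\,m\,e^{-i\phi}dx .
\end{equation}
If these integrals converge absolutely, $\Gamma=1+P-Qu+o(u)$, and
\begin{equation}
G(s,0)=1-|P|^2,\qquad
\left.\frac{\partial G}{\partial u}\right|_{u=0}=2\,{\rm Re}(\bar PQ).
\label{center}
\end{equation}
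A positive derivative means a hollow. The case of \cite{dr} is $m=\zeta e^{-x}$
and $\phi=0$.

Unitarity, $G\geq0$, implies ${\rm Re}\,\Gamma\geq0$. Inverting (\ref{prof}), we
get $A=A_0\langle J_0(qb)\rangle$, where the average has the positive weight
${\rm Re}\,\Gamma\,d^2b$. Here $\langle b^2\rangle=2B_A$, and $B_A$ is the forward
slope of $A^2$. Since $|J_0'|\leq1$ and $|J_0''|\leq1/2$,
\begin{equation}
|\partial_qA|\leq A_0\sqrt{2B_A},\qquad |\partial_q^2A|\leq A_0B_A .
\label{der}
\end{equation}
More can be said at a zero of $A$, provided that $|f|$ at larger angles does not
exceed its value at this zero. For every $\eta>0$, Taylor's formula gives
\[
|f(q)|\geq|A(q+\eta)|\geq\eta\,|\partial_qA(q)|-A_0B_A\eta^2/2 .
\]
Maximizing over $\eta$, as in Landau's inequality for derivatives, we find
\begin{equation}
|\partial_qA|\leq\sqrt{2A_0B_A|f|}\qquad\text{where }A=0.
\label{landau}
\end{equation}
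So $A$ cannot pass through zero quickly as a function of angle. We show next that
it cannot pass through zero slowly as a function of energy.

\section{Phases}

We use the standard fixed-$t$ analyticity \cite{beg}. With $\nu=s-2m_p^2+t/2$,
the amplitude is analytic and polynomially bounded for ${\rm Im}\,\nu>0$,
$|\nu|>\nu_0$. We take it to be continuous in $\nu$ and $t$ up to the boundary,
and continuously differentiable at high physical energies. The variable
$w=\nu+\nu_0^2/\nu$ maps this domain onto the upper half-plane. For $w>0$ we put
$y=\ln w$, which is $\ln s$ at high energy.

The amplitude is assumed to be crossing-even, so that $h=-if$ obeys
$h(-\bar w)=\overline{h(w)}$. If an odd part $f_-$ is present (see \cite{lrk} for
its status), everything below refers to the even part. The odd part then changes
$\Gamma$ by at most $\int|f_-|\,d|t|/2\sqrt\pi$.

Fix $q$. Let $M(y)$ be a majorant of $|f|$ for all real $y$ which equals $|f|$ in
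some interval of energies. Slow variation will mean that $\lambda=d\ln M/dy$ obeys
\begin{equation}
|\lambda|\leq\lambda_0<1,\qquad|\lambda'|\leq\lambda_1,\qquad
\kappa\equiv\cos\frac{\pi\lambda_0}{2}-\frac{\pi\lambda_1}{2}>0 .
\label{slow}
\end{equation}
Outside the interval only the upper bound $|f|\leq M$ is required, so dips and
resonances are allowed there.

Let $O(w)$ be the analytic function without zeros which is positive on the
imaginary axis and for which $\ln|O|$ is the Poisson integral of $\ln M(\ln|w|)$.
For $w>0$ it equals $Me^{-i\psi}$, where $\psi$ is Bode's minimal phase
\cite{bode},
\begin{equation}
\psi(y)=\frac1\pi\int_{-\infty}^{\infty}\lambda(y+v)\ln\coth\frac{|v|}{2}\,dv .
\label{bode}
\end{equation}
The kernel is positive, with total weight $\pi/2$. Hence
$|\psi|\leq\pi\lambda_0/2$ and $|\psi'|\leq\pi\lambda_1/2$.

Since $h$ is polynomially bounded, $\ln|h|$ does not exceed the Poisson integral
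of its boundary values. Thus $I=h/O$ satisfies $|I|\leq1$ in the half-plane. All
the unknown zeros are contained in $I$. In the interval where $M=|f|$ we have
$I=e^{i\beta}$ with $\beta=\psi-\phi$, and $I$ continues analytically across the
real axis by reflection.

Apply the Schwarz--Pick lemma to the two points $\pm w+i\eta$. By crossing, the
values of $I$ there are complex conjugate, and the lemma reads
\[
1-|I|^2\geq\frac{\eta}{|w+i\eta|}\,|1-I^2|,\qquad I=I(w+i\eta).
\]
As $\eta\to0$, the left side is $2\eta\,d\beta/dw+o(\eta)$ by the Cauchy--Riemann
equations, and $|1-I^2|\to2|\sin\beta|$. Therefore
\begin{equation}
\partial_y\beta\geq|\sin\beta| .
\label{foster}
\end{equation}
This is the inequality of Foster's reactance theorem in circuit theory
\cite{bode}. It holds for any number and position of the zeros, and it has two
consequences.

First, at a zero of $A$ we have $\cos\phi=0$ and $|\sin\beta|=\cos\psi$. Then
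$\partial_y\phi=\psi'-\partial_y\beta\leq-\kappa$, so that
\begin{equation}
|\partial_yA|\geq\kappa|f|\qquad\text{where }A=0 .
\label{fast}
\end{equation}

Second, suppose that $M=|f|$ and $A>0$ throughout $(y-d,y+d)$. There we may take
$|\phi|<\pi/2$, and $T=\tan(\beta/2)$ satisfies
\[
|T|\leq c\equiv\tan\frac{\pi(1+\lambda_0)}{4},\qquad \partial_yT\geq|T| .
\]
A positive $T$ grows at least exponentially towards higher energies, and a
negative one does so towards lower energies. In both cases $|T(y)|e^d\leq c$.
Since $|e^{i\beta}-1|\leq2|T|$,
\begin{equation}
|e^{-i\phi}-e^{-i\psi}|\leq2c\,e^{-d}.
\label{pin}
\end{equation}

It remains to prove that $A$ is positive. Choose the energy of interest $y_0$, a
lower energy $y_1=y_0-W$ and an edge $X$ of the cone. Let $\mathcal D$ be the
region $y\geq y_1$, $x\leq X$, $q^2\leq2X/B(y_0)$. We impose three conditions.

(a) At each $q$ there is a majorant obeying (\ref{slow}) which equals $|f|$ in
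$\mathcal D$.

(b) At each point of $\mathcal D$, $|f(y,q')|\leq|f(y,q)|$ for $q'>q$, and, with
a constant $p$,
\[
\frac{B_A}{B}\,\frac{|f(y,0)|}{|f(y,q)|}\leq p\,e^x .
\]

(c) The cone shrinks slowly: $0\leq B'/B\leq\epsilon$ for $y\geq y_1$, and
\begin{equation}
\theta\equiv\epsilon XL'(X)<1,\qquad\text{where}\quad
L(x)=\frac{\sqrt p}{\kappa}\int_0^x\frac{e^{\xi/2}}{\sqrt\xi}\,d\xi .
\label{L}
\end{equation}

Suppose that $A$ vanishes at a point of $\mathcal D$ with $x<X$ and $y>y_1+L(x)$.
By (\ref{fast}) and the implicit function theorem, this point lies on a smooth
line of zeros $y(q)$. Follow the line towards smaller $q$. While it stays in
$\mathcal D$, Eqs. (\ref{landau}), (\ref{fast}) and conditions (b), (c) give
\begin{equation}
\left|\frac{dy}{d\ln q}\right|\leq2xL'(x),\qquad
\frac{d\ln x}{d\ln q}=2+\frac{B'}{B}\frac{dy}{d\ln q}\geq2(1-\theta)>0 .
\label{line}
\end{equation}
So $x$ decreases together with $q$, and $|dy/dx|\leq L'(x)/(1-\theta)$. The line
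therefore cannot run to infinite energy. Wherever it moves down in energy,
$d\ln x/d\ln q\geq2$ and $dy/dx\leq L'(x)$. Its total descent is thus at most
$L(x)$, and it cannot reach $y_1$.

The line must then stay in $\mathcal D$ and continue to $q=0$ at a finite energy.
But there $A=\sigma_{tot}/4\sqrt\pi>0$, a contradiction. Hence $A$ has no such
zero. By continuity from $q=0$, it is positive at all points of $\mathcal D$ with
$x<X$ and $y>y_1+L(x)$.

Now take a point $x<X$ at the energy $y_0$, with $L(x)<W$, and vary $y$ at fixed
$q$. Going down, $x$ does not grow, so $A>0$ over a distance $W-L(x)$. Going up,
$x$ stays below $X$ over a distance $\epsilon^{-1}\ln(X/x)$, while $y-L(x)$
increases at a rate of at least $1-\theta$. So $A>0$ there too, and (\ref{pin})
applies with $d$ equal to the smaller of the two distances. This proves our main
result.

{\it Under conditions (a)--(c), the phase at the energy $y_0$ obeys, for all
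$x<X$,}
\begin{equation}
|e^{-i\phi}-e^{-i\psi}|\leq2\tau(x),\qquad
\tau(x)=c\,\max\left[\left(\frac xX\right)^{1/\epsilon},\,e^{L(x)-W}\right].
\label{main}
\end{equation}
For $L(x)\geq W$ the bound holds trivially, because $c\geq1$.

Positivity at a single energy is known to keep the zeros of $A$ away from $t=0$
\cite{singh}. Given only $B_A=B$, it cannot do so beyond $x=1.45$, the zero of
$J_0(2\sqrt x)$. With the tabulated rate of shrinkage used below, our argument
reaches $x=3.9$ and also determines the phase.

Apart from $B_A$, the conditions involve only the modulus. The slope $B_A$ is in
turn fixed by the forward dispersion relation. Its usual premise is that
$U=2\,\partial_t\ln f|_{t=0}$ is analytic at large $|w|$ and grows more slowly
than $|w|$. For $w>0$ one has ${\rm Re}\,U=B$ and $B_A=B+\rho\,{\rm Im}\,U$.
Subtract from $U$ the function with real part $B$ built in the same way as
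$\ln O$. The difference is imaginary on the real axis at large $|w|$. By
reflection it is regular at infinity, and by crossing it vanishes there. Thus
\begin{equation}
B_A=B-\frac\rho\pi\int_{-\infty}^\infty B'(y+v)\ln\coth\frac{|v|}2\,dv+O(1/s).
\end{equation}
At LHC energies this puts $B_A$ about 1\% below $B$.

\section{Expectations}

What does the bound (\ref{main}) say about the center?

Take any convenient reference amplitude $r(x)$. Let $P_r$ and $Q_r$ be the values
of $P$ and $Q$ with $me^{-i\phi}$ replaced by $r$. For $k=0,1$ define
\begin{align}
\delta_k&=\int_0^Xx^k\,|me^{-i\psi}-r|\,dx+\int_X^\infty x^k\,\bigl|m-|r|\bigr|\,dx,
\label{delta}\\
E_k&=\delta_k+2\int_0^Xx^k|r|\,\tau\,dx+2\int_X^\infty x^k|r|\,dx .
\label{E}
\end{align}
The unknown phase does not appear in them. Inside the cone we write
$me^{-i\phi}-r=e^{i\beta}(me^{-i\psi}-r)+r(e^{i\beta}-1)$ and use (\ref{main}).
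Outside it we allow any phase and use $|me^{-i\phi}-r|\leq m+|r|$. This gives
$|P-P_r|\leq E_0$ and $|Q-Q_r|\leq E_1$. By (\ref{center}),
\begin{equation}
\left|\sqrt{1-G(s,0)}-|P_r|\right|\leq E_0 .
\label{dark}
\end{equation}
{\it There is a hollow for every admissible phase if $E_0<|P_r|$, $E_1<|Q_r|$ and}
\begin{equation}
\Theta\equiv\left|\arg\frac{P_r}{Q_r}\right|+\arcsin\frac{E_0}{|P_r|}
+\arcsin\frac{E_1}{|Q_r|}<90^\circ .
\label{crit}
\end{equation}
Indeed, $\Theta$ bounds the angle between $P$ and $Q$. For a measured cross
section one can take $r=me^{-i\psi}$ at $x<X$ and $r=0$ beyond.

We apply this to the scenario of \cite{dr}, where the cone is exponential and
$\sigma_{tot}$ and $B$ follow the model \cite{kfk}. Between the energies 7, 13, 95
and 1000 TeV tabulated in \cite{dr}, the mean values of $d\ln\sigma_{tot}/dy$ are
0.087, 0.082 and 0.073. Those of $B'/B$ are 0.057, 0.060 and 0.057, and
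$B''\approx0.1$ GeV$^{-2}$. We accordingly assume that (a)--(c) hold from
$\sqrt{s_1}=100$ GeV upwards with
\[
\lambda_0=0.2,\qquad\lambda_1=0.02,\qquad\epsilon=1/16,\qquad p=1.1 .
\]
We take $X=3$ at 13 TeV and $X=3.9$ at the higher energies, so that
$|t|<0.29$ GeV$^2$ in $\mathcal D$. Then $\kappa=0.9196$, $c=1.376$ and
$\theta<0.99$. The power series of the integral (\ref{L}) gives $L(2.5)<5.9$,
$L(3)<7.3$ and $L(3.9)<10.4$. At 95 TeV, for example, Eq. (\ref{main}) fixes the
phase to within 0.003 rad for $x\leq2.5$. This range holds 92\% of the area under
$e^{-x}$.

The natural reference is the exponential cone with the Regge phase,
\begin{equation}
r=\frac{\zeta}{\cos\alpha}\,e^{-x-i(\alpha-\gamma x)},\qquad
1+P_r=\frac{\zeta(1-i\tan\alpha)}{1-i\gamma},\qquad
Q_r=\frac{1+P_r}{1-i\gamma}.
\end{equation}
Here $\alpha\approx(\pi/2)\,d\ln\sigma_{tot}/dy$ and
$\gamma=0.09\approx(\pi/2)B'/B$. We admit every modulus for which
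\begin{equation}
\delta_0\leq0.04,\qquad\delta_1\leq0.2 .
\label{tol}
\end{equation}
(The reference itself makes ${\rm Re}\,\Gamma$ negative, by less than $10^{-7}$,
at some $u>16$. Adding $10^{-3}(1+u)^{-3}$ to $\Gamma$ repairs this well within
these tolerances.)

To evaluate (\ref{E}), replace the maximum in $\tau$ by a sum and use
$(x/X)^{16}\leq e^{-16(X-x)/X}$ and $L'\geq1.88$. One obtains
\begin{equation}
E_k\leq\delta_k+\frac{2\zeta e^{-X}}{\cos\alpha}\left[(X+1)^k
+cX^k\left(\frac{X}{16-X}+\frac{e^{L(X)-W}}{0.88}\right)\right],
\end{equation}
with $W=\ln(s/s_1)$. The resulting bounds are collected in the Table.

\begin{table}[ht]
Table. $\;\;$ Bounds valid for every admissible phase. The values of $\zeta$ are
from \cite{dr}; $E_0$, $E_1$ and $\Theta$ are rounded upwards.
\medskip

{\small
\begin{tabular}{|l|l|l|l|l|l|l|l|l|}
\hline
$\sqrt s$, TeV&$\zeta$&$\alpha$&$|P_r|$&$E_0$&$|Q_r|$&$E_1$&$\Theta$&$G(s,0)$\\ \hline
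13   &1.0524&0.14&0.078&0.194&1.054&0.77& --        &0.925 -- 1\\
95   &1.1497&0.12&0.157&0.111&1.149&0.53&$89^\circ$ &0.928 -- 0.998\\
1000 &1.2393&0.11&0.243&0.113&1.237&0.54&$64^\circ$ &0.873 -- 0.984\\ \hline
\end{tabular}}
\end{table}

At 95 and 1000 TeV the center is gray and is a strict local minimum of $G$. For
these moduli, no real part can restore a monotonic profile in the way proposed in
\cite{ps}.

At 13 TeV the center is black to within 7.5\%, but $E_0$ exceeds $|P_r|$. We can
neither confirm nor exclude the value $1-G(s,0)=0.0085\pm0.0008$ of \cite{cps}.
The difference between the total cross sections of TOTEM and ATLAS, 110.6 and
104.7 mb (see \cite{fkk}), alone shifts $P$ by about 0.06.

The Table is conditional on the modulus. A pronounced second maximum of
$d\sigma/dt$ may well violate (\ref{tol}), and at finite energy we do not control
its phase. In the high energy limit this phase can be found as well.

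Let $B$ be nondecreasing, with $B'/B\to0$ and $B_A/B$ bounded as $y\to\infty$.
Suppose that the cross section has a limiting shape: $m\to|g(x)|$ uniformly and
in $L^1(0,\infty)$. Here $g$ is real, bounded and continuously differentiable,
with $g(0)>0$ and only simple zeros. These zeros are the dips, and $|g|$
determines $g$. Suppose also that the first two $y$-derivatives of $\ln|f|$ at
fixed $t$ tend to zero, uniformly on closed bounded $x$-intervals without dips.
These assumptions replace (a)--(c).

We first construct a majorant for $x$ in such an interval. Put
$\ell(v)=\ln|f(y+v,q)/f(y,q)|$ and fix a large $R$. As $y\to\infty$, $\ell$ tends
to zero with two derivatives for $|v|\leq3R$. Since $m$ is bounded and
$0\leq B'/B\to0$, we also have $\ell(v)\leq C+|v|/R$ for all $v$ at large $y$,
with $C>0$ independent of $R$. Set
\[
\ln M(y+v)=\ln|f(y,q)|+\chi(v/R)\,\ell(v)+n(v/R).
\]
The smooth cutoff $0\leq\chi(z)\leq1$ equals 1 for $|z|\leq2$ and 0 for
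$|z|\geq3$. The smooth function $n(z)\geq0$ vanishes for $|z|\leq1$ and equals
$C+1+|z|$ for $|z|\geq2$. At large $y$ this $M$ is a majorant, it equals $|f|$ for
$|v|\leq R$, and $\lambda_0,\lambda_1=O(1/R)$.

Hence (\ref{fast}) holds with $\kappa\geq1/2$. Together with the first bound in
(\ref{der}), it gives $|dy/d\ln q|\leq{\rm const}\sqrt x$ on any line of zeros. As
in (\ref{line}), such a line can be followed to the left end of the interval, and
$y$ changes by a bounded amount on the way.

Suppose now that $A$ has the sign of $g$ at the left end $x_*$ for all large $y$.
No line of zeros can arrive there, so at large $y$ the sign is the same in the
whole interval. At interior points we apply (\ref{pin}) with $d=R$ to $f$ or to
$-f$. Since $\psi=O(1/R)$ and $R$ is arbitrary, $me^{-i\phi}\to g$ between $x_*$
and the next dip. The optical theorem allows us to start with $x_*=0$.

To cross a dip, regard $a=m\cos\phi$ and $g$ as functions of $z=\sqrt x$, with the
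dip at $z_j$. By (\ref{der}), $\partial_z^2a$ is bounded uniformly in energy, so
\[
a(z_j+\eta)=2a(z_j)-a(z_j-\eta)+O(\eta^2).
\]
As $y\to\infty$, we have $a(z_j)\to0$ and $a(z_j-\eta)\to g(z_j-\eta)$. The zero
of $g$ is simple. For every small $\eta>0$, therefore, $a(z_j+\eta)$ has the sign
of $g(z_j+\eta)$ at large $y$. This supplies the next $x_*$, as close to the dip
as we wish.

By induction, $e^{-i\phi}\to{\rm sign}\,g$ at every $x>0$ except the dips. Since
$m\to|g|$ in $L^1$, dominated convergence gives $me^{-i\phi}\to g$ in $L^1$.
Inserting this in (\ref{prof}), we obtain the second result.

{\it The amplitude $\Gamma$ tends, uniformly in $u$, to the real function
$\Gamma_\infty=\int_0^\infty gJ_0(2\sqrt{xu})\,dx$, and}
\begin{equation}
G(s,0)\to Z(2-Z),\qquad Z=\sum_{j\geq0}(-1)^j\int_{x_j}^{x_{j+1}}|g|\,dx .
\label{Z}
\end{equation}
Here $x_0=0$, the points $x_1,x_2,\dots$ are the dips, and the last interval, if
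there is one, extends to infinity. The $j$-th integral is the limiting area under
$\sqrt{d\sigma/dt}$ between neighboring dips, divided by $2\sqrt\pi$. If $Z>1$,
the continuous function $\Gamma_\infty$ passes through 1 on its way to zero. A
completely black ring then surrounds a hollow of depth $(Z-1)^2$.

For an exponential shape $Z=\zeta$, and the formula of \cite{dr} follows without
assuming that the real part is small. In general $Z$ and $\zeta$ differ, as is
known from models with a zero of the imaginary part \cite{toy}. For instance,
\[
g=\tfrac{12}{7}e^{-6x/7}-\tfrac37e^{-3x/7},\qquad
\Gamma_\infty=1-\left(1-e^{-7u/6}\right)^2
\]
has $\zeta=9/7$ but $Z=1$. Its center is black, although the second maximum of the
cross section is only $1/2304$ of the forward peak.

In summary, a slowly evolving cross section leaves almost no freedom to the phase
of a crossing-even amplitude in the cone, and asymptotically none between the
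dips. Whether protons become gray is then a question about the modulus. To answer
it at a 100 TeV collider one needs the normalization of $d\sigma/dt$, its energy
dependence and the area under $\sqrt{d\sigma/dt}$ beyond the cone, inserted in
Eqs. (\ref{dark}) and (\ref{crit}).

\end{document}
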